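\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Complex Riemannian foliations]{Complex Riemannian foliations of Hermitian symmetric spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Murphy and Nagy on complex Riemannian foliations of open subsets of irreducible Hermitian symmetric spaces. In the compact case, two commuting families of Hermitian operators act on each horizontal space. One of them must consist of scalars, and the two alternatives give the two twistor fibrations. No classification of Lie algebras, symmetric spaces or transitive actions is used.
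\end{abstract}

\maketitle

\section{Introduction}

The curvature of a manifold strongly restricts the Riemannian foliations it can carry, even locally. This is especially so for a \emph{complex Riemannian foliation}, that is, a Riemannian foliation of a K\"ahler manifold by complex submanifolds. Escobales \cite{esc} classified the Riemannian submersions from complex projective space with connected, complex, totally geodesic fibres. Nagy treated totally geodesic foliations of complete K\"ahler manifolds in \cite{nagy1} and arbitrary complex Riemannian foliations of closed ones in \cite{nagy2}. Murphy \cite{m} excluded complex codimension one on open subsets of $\mathbb{C}P^n$. The local problem for irreducible Hermitian symmetric spaces was then treated by Murphy and Nagy \cite{mn}. The purpose of this paper is to give a simpler proof of their main theorem.

There are two classical families of examples of compact type (see \cite[Chapter 9]{besse}). The twistor fibration
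$$
\mathbb{C}P^{2n+1}\rightarrow \mathbb{H}P^n, \qquad n\geq 1,
$$
sends a complex line in $\mathbb{H}^{n+1}$ to its quaternionic span. The twistor fibration
$$
SO_{2n+1}/U_n=SO_{2n+2}/U_{n+1}\rightarrow \mathbb{S}^{2n}, \qquad n\geq 3,
$$
sends an orthogonal complex structure $I$ on $\mathbb{R}^{2n+2}$, compatible with the orientation, to $Ie\in e^{\perp}$, where $e$ is a fixed unit vector. For suitably scaled symmetric metrics both are Riemannian submersions with complex fibres. The complex dimension and codimension of the fibres are $(1,2n)$ and $(\binom n2,n)$ respectively.

As in \cite{mn}, manifolds are connected and foliations have positive dimension and codimension. A Riemannian foliation is \emph{polar} if its normal distribution is integrable. The first step holds on any K\"ahler manifold.

\begin{thm}\label{sign}
Let $\cF$ be a complex Riemannian foliation of a K\"ahler manifold $M$. If the holomorphic bisectional curvature of $M$ is non-negative, then $\cF$ is totally geodesic. If it is non-positive, then $\cF$ is polar.
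\end{thm}

The main result is the following.

\begin{thm}[Murphy--Nagy {\cite[Theorem 1.2]{mn}}]\label{main}
Let $\cF$ be a complex Riemannian foliation of an open subset $M$ of an irreducible Hermitian symmetric space $N$.
\begin{itemize}
\item[(i)] If the sectional curvature of $N$ is non-negative, there is a holomorphic homothety of $N$ onto $\mathbb{C}P^{2n+1}$ or $SO_{2n+1}/U_n$ which carries $\cF$ to a restriction of the twistor fibration over $\mathbb{H}P^n$ or $\mathbb{S}^{2n}$ respectively.
\item[(ii)] If the sectional curvature of $N$ is non-positive, $\cF$ is polar.
\end{itemize}
\end{thm}

The proof in \cite{mn} is the only earlier one we know of. It reduces (i) to the totally geodesic case by means of an auxiliary foliation and an integrability theorem from almost-K\"ahler geometry. It then builds the infinitesimal model of an Ambrose--Singer connection, proves that two holonomy representations are irreducible, and embeds the model in the isometry algebra of $N$. Finally, Onishchik's list of factorizations of compact simple Lie algebras \cite{on} is compared with Cartan's list of Hermitian symmetric spaces, and the surviving cases are examined using Kerr's isotropy computations \cite{kerr}.

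None of these steps is needed here. Theorem \ref{sign}, which contains (ii), follows pointwise from the Codazzi equation. For (i), one derivative of a curvature identity shows that two families of Hermitian operators, built from the curvature and the O'Neill tensor $A$, commute. A comparison of joint eigenvectors shows that one family consists of scalars, and this determines $A$ up to scale. The value of $A$ at one point then determines both $N$ and $\cF$. Apart from the existence of the two examples, we use only textbook facts on symmetric spaces and highest weights, stated at the start of Section \ref{proof}.

The curvature identities in Propositions \ref{basic} and \ref{blocks} and Lemma \ref{deriv} are known. They are complex forms of formulae of O'Neill \cite{oneill}, of \cite[Lemma 2.1]{nagy2}, and of \cite[Proposition 2.1, Corollary 2.2, Lemma 4.2]{mn}. The operators $\gamma_v$ below, and the injectivity of $v\mapsto\gamma_v$, also appear in \cite{mn}. All of these are proved again here. The main new ingredient is the dichotomy of Proposition \ref{key}, which replaces the Lie theory.

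\section{Preliminaries}

Let $(M,g,J)$ be a K\"ahler manifold with Levi-Civita connection $\nabla$ and curvature $R(\xi,\zeta)=[\nabla_\xi,\nabla_\zeta]-\nabla_{[\xi,\zeta]}$. All tensors are extended complex-linearly, and $\xi,\zeta$ denote complex tangent vectors. On $E=T^{1,0}M$ put
$$
\la a,b\ra=g(a,\bar b),\qquad \{a,b,c\}=R(a,\bar b)c,\qquad \rho(a,b,c,d)=\la\{a,b,c\},d\ra .
$$
Since $g$ is K\"ahler, $R(a,b)=R(\bar a,\bar b)=0$ and $\rho$ determines $R$. Moreover
\begin{equation}\label{sym}
\rho(a,b,c,d)=\rho(c,b,a,d)=\rho(a,d,c,b)=\overline{\rho(b,a,d,c)}.
\end{equation}
The holomorphic bisectional curvature $\rho(a,a,b,b)$ is a non-negative combination of two sectional curvatures.

Let $\cF$ be a complex Riemannian foliation of $M$, with tangent (vertical) distribution $\cV$ and normal (horizontal) distribution $\cH$. Their $(1,0)$-parts give an orthogonal splitting $E=V\oplus H$. Throughout,
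$$
a,b,c,d\in E,\qquad u,v,w\in V,\qquad x,y,z,t\in H,
$$
and a bundle written as a subscript denotes projection onto it. The connection
$$
\bnabla_\xi\zeta=(\nabla_\xi\zeta_{\cV})_{\cV}+(\nabla_\xi\zeta_{\cH})_{\cH}
$$
preserves $g$ and each of $V,H,\bar V,\bar H$. Put $\eta=\nabla-\bnabla$. Each $\eta_\xi$ is skew with respect to $g$, preserves $E$ and $\bar E$, and interchanges vertical and horizontal vectors.

The expression $\eta_\xi\zeta$ is symmetric on vertical vectors because $\cV$ is integrable. It is skew on horizontal vectors because $\cF$ is Riemannian. Hence $\eta_{\bar x}y=-\eta_y\bar x$ lies in $E\cap\bar E=0$, and likewise $\eta_{\bar v}w=0$. Define the O'Neill tensors $A_x:H\to V$ and $T_v:V\to H$ by restricting $\eta_x$ and $\eta_v$, so that
$$
A_xy=-A_yx,\qquad T_vw=T_wv .
$$
The Hermitian adjoint of $\eta_\xi$ on $E$ is $-\eta_{\bar\xi}$. Therefore $\eta$ is given by the following table and its complex conjugate:
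\begin{equation}\label{table}
\begin{array}{llll}
\eta_xy=A_xy,\quad&\eta_{\bar x}y=0,&\eta_vy=0,&\eta_{\bar v}y=-T_v^*y,\\[2pt]
\eta_xw=0,&\eta_{\bar x}w=-A_x^*w,\quad&\eta_vw=T_vw,\quad&\eta_{\bar v}w=0.
\end{array}
\end{equation}
Thus $\cF$ is totally geodesic exactly when $T=0$, and polar exactly when $A=0$.

Substituting $\nabla=\bnabla+\eta$ in the definition of $R$ gives the Codazzi equation
\begin{equation}\label{codazzi}
(R(\xi,\zeta)y)_V=(\bnabla_\xi\eta)_\zeta\, y-(\bnabla_\zeta\eta)_\xi\, y-\eta_\tau y,
\qquad \tau=\eta_\xi\zeta-\eta_\zeta\xi .
\end{equation}

\begin{propn}\label{basic}
The following identities hold:
\begin{itemize}
\item[(i)] $T_{A_xz}=0$;
\item[(ii)] $\rho(v,x,y,w)=\la A_x^*v,A_y^*w\ra-\la T_w^*y,T_v^*x\ra$.
\end{itemize}
\end{propn}

\begin{proof}
By \eqref{table}, $\eta_\xi H=0$ for $\xi$ in the $\bnabla$-parallel bundle $V\oplus\bar H$. So for $\xi,\zeta\in V\oplus\bar H$ the two derivative terms in \eqref{codazzi} vanish.

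For $(\xi,\zeta)=(\bar x,\bar z)$ we have $R(\xi,\zeta)=0$ and $\tau=2\overline{A_xz}$. Hence $T_{A_xz}^*y=0$, which is (i).

For $(\xi,\zeta)=(v,\bar x)$ we have $\tau=A_x^*v-\bar u$, where $u=T_v^*x$. Hence $\{v,x,y\}_V=A_yA_x^*v-T_u^*y$. Taking the inner product with $w$ and using $T_uw=T_wu$ gives (ii).
\end{proof}

\section{Reduction results}

\begin{proof}[Proof of Theorem \ref{sign} and of Theorem \ref{main}(ii)]
By Proposition \ref{basic}(ii) and \eqref{sym},
\begin{equation}\label{bisec}
\rho(x,x,v,v)=|A_x^*v|^2-|T_v^*x|^2 .
\end{equation}

Suppose the bisectional curvature is non-positive, and take $v=A_xy$. Then $T_v=0$ by Proposition \ref{basic}(i), so \eqref{bisec} forces $A_x^*v=0$. Thus $|v|^2=\la y,A_x^*v\ra=0$, and $A=0$.

Suppose it is non-negative, and take $v=T_w^*x$. For all $y$ we have
$$
\la A_x^*v,y\ra=\la x,T_wA_xy\ra=\la x,T_{A_xy}w\ra=0,
$$
so \eqref{bisec} forces $T_v^*x=0$. Thus $|v|^2=\la x,T_wv\ra=\la x,T_vw\ra=0$, and $T=0$.
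\end{proof}

When $T=0$ the Codazzi equation gives more.

\begin{propn}\label{blocks}
Suppose that $\cF$ is totally geodesic.
\begin{itemize}
\item[(i)] We have $\bnabla\eta=0$.
\item[(ii)] Let each of $a,b,c,d$ lie in $V$ or in $H$. Then $\rho(a,b,c,d)=0$ unless the pairs $(a,c)$ and $(b,d)$ have the same number of vertical entries.
\end{itemize}
In particular
\begin{equation}\label{products}
\{x,y,z\}\in H,\quad \{u,v,w\}\in V,\quad \{x,v,w\}\in H,\quad \{v,x,y\}=A_yA_x^*v .
\end{equation}
\end{propn}

\begin{proof}
Now $\eta_\xi y=A_{\xi_H}y$, where $\xi_H$ is the $H$-component of $\xi\in V\oplus H\oplus\bar V\oplus\bar H$. Take $\zeta=x$ in \eqref{codazzi}. Then $\tau_H=0$ by \eqref{table}, so
$$
(R(\xi,x)y)_V=(\bnabla_\xi A)_xy-(\bnabla_xA)_{\xi_H}y .
$$
For $\xi\in E$ the left side vanishes. If $\xi\in V$, this gives $\bnabla_\xi A=0$. If $\xi\in H$, it shows that $(\bnabla_\xi A)_xy$ is symmetric in $\xi,x$; being also skew in $x,y$, it is zero. For $\xi=\bar b$ the left side is $-\{x,b,y\}_V$, which is symmetric in $x,y$, while the right side is skew. So both vanish. Hence $\bnabla A=0$, and (i) follows from \eqref{table}.

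We have also shown that $\rho(x,b,y,w)=0$ for all $b$. Since the leaves are totally geodesic, $\rho(u,v,w,x)=0$. Up to the symmetries \eqref{sym}, these are all the cases of (ii). Finally, \eqref{products} follows from (ii) and Proposition \ref{basic}(ii).
\end{proof}

\section{Proof of Theorem \ref{main}(i)}\label{proof}

From now on $M$ is open in an irreducible Hermitian symmetric space $N$ of non-negative curvature, that is, of compact type. By Theorem \ref{sign} we have $T=0$, so Proposition \ref{blocks} applies. Fix $p\in M$; algebraic statements refer to this point.

We use the following standard facts. The space $N$ is simply connected and has positive holomorphic sectional curvature, and the identity component $K$ of the isotropy group at $p$ acts unitarily and irreducibly on $E_p$ (see \cite[Chapters V and VIII]{hel}). The highest weight space of an irreducible representation of a compact connected Lie group is one-dimensional. Lastly, by Cartan's theorem, a curvature-preserving linear isometry between tangent spaces of two simply connected symmetric spaces is the differential of a global isometry (see \cite[Chapter VI, \S7]{kn}).

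\subsection{Initial computations}

\begin{lemma}\label{deriv}
We have
\begin{align}
A_x\{y,z,t\}&=A_tA_z^*A_xy+A_yA_z^*A_xt,\label{hor}\\
A_x^*\{u,v,w\}&=\{A_x^*u,v,w\}+\{u,v,A_x^*w\}.\label{ver}
\end{align}
\end{lemma}

\begin{proof}
Since $\nabla R=0$, local sections of $E$ satisfy
$$
\nabla_\xi\{a,b,c\}=\{\nabla_\xi a,b,c\}+\{a,\nabla_{\bar\xi}b,c\}+\{a,b,\nabla_\xi c\}.
$$
Apply this to sections $y,z,t$ of $H$ with $\xi=x$, and take vertical parts. By \eqref{table} and \eqref{products} we get $A_x\{y,z,t\}=\{A_xy,z,t\}+\{y,z,A_xt\}$, which is \eqref{hor}. For \eqref{ver}, apply it to sections $u,v,w$ of $V$ with $\xi=\bar x$, and take horizontal parts.
\end{proof}

The irreducibility of $N$ enters only through the next lemma. In the language of Jordan triple systems \cite{loos}, it is a form of the familiar fact that a simple system is prime.

\begin{lemma}\label{prime}
If $a,c\in E$ are non-zero, then $\rho(a,b,c,b)\neq0$ for some $b\in E$.
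\end{lemma}

\begin{proof}
Let $e\in E$ be a unit highest weight vector for $K$, of weight $\mu$. If $a',c'$ are weight vectors, invariance under the maximal torus gives $\rho(a',e,c',e)=0$ unless their weights add up to $2\mu$. That happens only when both are multiples of $e$. By linearity and $K$-invariance,
$$
\rho(a,ke,c,ke)=\rho(e,e,e,e)\,\la a,ke\ra\la c,ke\ra\qquad\text{for all }k\in K,
$$
and $\rho(e,e,e,e)>0$. The orbit $Ke$ spans $E$, so neither $\la a,ke\ra$ nor $\la c,ke\ra$ vanishes identically in $k$. These are real-analytic functions on the connected group $K$, so their product does not vanish identically either.
\end{proof}

\subsection{Two families of Hermitian operators}

For $v\in V$ define a conjugate-linear map $\gamma_v:H\to H$ by $\gamma_vx=A_x^*v$. Then
$$
\la\gamma_vx,t\ra=\la v,A_xt\ra=-\la\gamma_vt,x\ra .
$$
If $\gamma_v=0$, then $\rho(v,\cdot,x,\cdot)=0$ for every $x\in H$, by Propositions \ref{basic}(ii) and \ref{blocks}(ii). Lemma \ref{prime} then gives $v=0$. Thus
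\begin{equation}\label{onto}
\gamma_v\neq0\ \text{ for } v\neq0;\quad\text{equivalently, the vectors $A_xt$ span $V$.}
\end{equation}

Now define complex-linear operators on $H$ by
$$
Q_v=-\gamma_v^2,\qquad S_{y,z}\,x=\{y,z,x\}+A_z^*A_yx .
$$
They satisfy
\begin{equation}\label{forms}
\la Q_vx,t\ra=\la\gamma_vt,\gamma_vx\ra,\qquad
\la S_{y,z}\,x,t\ra=\rho(y,z,x,t)+\la A_yx,A_zt\ra .
\end{equation}
So $Q_v$ and $S_{y,y}$ are Hermitian. By polarization, every $S_{y,z}$ is a complex-linear combination of operators of the form $S_{y,y}$.

\begin{propn}\label{key}
Either every $Q_v$ is a scalar, or every $S_{y,z}$ is a scalar.
\end{propn}

\begin{proof}
Setting $t=x$ in \eqref{hor} gives $A_x(S_{y,z}\,x)=0$. Polarizing in $x$, we find that $S=S_{y,y}$ satisfies
\begin{equation}\label{balanced}
A_{Sx}t=A_x(St).
\end{equation}
Taking the inner product with $v$ gives $\la\gamma_vSx,t\ra=\la\gamma_vx,St\ra=\la S\gamma_vx,t\ra$. So $S$ commutes with $\gamma_v$, and hence with $Q_v$. It follows that every $S_{y,z}$ commutes with every $Q_v$.

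Suppose the proposition fails. Then there are $Q=Q_v$ and $S=S_{y,y}$, neither of them a scalar. They are simultaneously diagonalizable, and they have joint eigenvectors $x,t$ which differ in both eigenvalues. Indeed, take two joint eigenvectors with different $S$-eigenvalues. If their $Q$-eigenvalues agree, take a third with another $Q$-eigenvalue; its $S$-eigenvalue differs from that of one of the first two.

Since the $S$-eigenvalues of $x$ and $t$ differ, \eqref{balanced} gives $A_xt=0$. Hence
$$
S_{x,z}\,t=\{x,z,t\}=S_{t,z}\,x\qquad\text{for all }z\in H .
$$
The left side lies in the $Q$-eigenspace of $t$, and the right side in that of $x$. These eigenspaces are different, so $\{x,z,t\}=0$. Together with Proposition \ref{blocks}(ii) this gives $\rho(x,\cdot,t,\cdot)=0$, which contradicts Lemma \ref{prime}.
\end{proof}

\begin{propn}\label{normal}
There are $\lambda>0$ and orthonormal bases of $H$ and $V$ in which the non-zero values $A_{e_i}e_j$, $i<j$, are given by one of the following:
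\begin{itemize}
\item[(a)] $H$ has basis $e_1,\dots,e_{2n}$ with $n\geq1$, $V$ has basis $v$, and $A_{e_{2i-1}}e_{2i}=\lambda v$;
\item[(b)] $H$ has basis $e_1,\dots,e_n$ with $n\geq3$, $V$ has basis $(v_{ij})_{i<j}$, and $A_{e_i}e_j=\lambda v_{ij}$.
\end{itemize}
\end{propn}

\begin{proof}
Suppose every $Q_v$ is a scalar. For $v\neq0$ this scalar is positive, by \eqref{onto} and \eqref{forms}, so $\gamma_v$ is invertible. Thus, for any basis $(e_i)$ of $H$, the homogeneous complex polynomial $v\mapsto\det\big(\la v,A_{e_i}e_j\ra\big)$ vanishes only at the origin. This forces $\dim V=1$. Let $v$ be a unit vector and write $Q_v=\lambda^2$ with $\lambda>0$. The map $\lambda^{-1}\gamma_v$ is a conjugate-linear isometry with square $-1$, that is, a quaternionic structure. So $H$ has an orthonormal basis with $\gamma_ve_{2i-1}=\lambda e_{2i}$. This is (a).

Suppose every $S_{y,z}$ is a scalar, say $f(y,z)$. By \eqref{forms}, the expression $f(y,z)\la x,t\ra$ is unchanged when $(y,z)$ and $(x,t)$ are exchanged. Hence $f(y,z)=2\kappa\la y,z\ra$ for a constant $\kappa$. Skew-symmetrizing the second formula of \eqref{forms} in $y,x$ removes the curvature term and leaves
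$$
\la A_yx,A_zt\ra=\kappa\big(\la y,z\ra\la x,t\ra-\la x,z\ra\la y,t\ra\big).
$$
By \eqref{onto}, $\kappa>0$ and $\kappa^{-1/2}A$ is an isometry of $\Lambda^2H$ onto $V$. This is (b) if $\dim H\geq3$, and (a) if $\dim H=2$.
\end{proof}

\subsection{Comparing with the twistor fibrations}

Everything proved so far applies in particular to the two twistor fibrations. Counting dimensions, the fibration over $\mathbb{H}P^n$ has normal form (a), and the fibration over $\mathbb{S}^{2n}$ has normal form (b). Multiplying the metric by $s^2$, $s>0$, replaces $\lambda$ by $\lambda/s$. Hence there are a suitably scaled twistor fibration $(N',\cF')$, a point $p'\in N'$, and a unitary map $\varphi:E_p\to E'_{p'}$ which carries $V,H,A$ to $V',H',A'$.

The map $\varphi$ preserves curvature, because $A$ determines each of the three blocks of $\rho$ allowed by Proposition \ref{blocks}(ii). The mixed block is given by Proposition \ref{basic}(ii). The horizontal block is determined by \eqref{hor}, since in both normal forms the maps $A_x$ have no common kernel. The vertical block is determined from the mixed one by \eqref{ver}, since by \eqref{onto} the maps $A_x^*$ have no common kernel.

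By Cartan's theorem, $\varphi$ is induced by an isometry $N\to N'$. This isometry is holomorphic, because both complex structures are parallel and they correspond at $p$. Use it to identify $N$ with $N'$. Then $\cF$ and $\cF'$ are foliations of $M$ with $\cV=\cV'$ and $\eta=\eta'$ at $p$. By Proposition \ref{blocks}(i), both $\eta$ and $\eta'$ solve
$$
(\nabla_\xi\eta)_\zeta=[\eta_\xi,\eta_\zeta]-\eta_{\eta_\xi\zeta}.
$$
Along any curve this is an ordinary differential equation with polynomial right-hand side. As $M$ is connected, $\eta=\eta'$ on $M$. So $\cV$ and $\cV'$ are parallel for the same connection $\nabla-\eta$, and they agree at $p$. They therefore agree on all of $M$, which proves Theorem \ref{main}(i). \qed

\end{document}
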